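\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\ham}{\mathrm{Ham}}

\title{Pattern matching with $k$ mismatches\\ from convolution alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $k$-mismatch pattern matching, a pattern of length $m$ is compared with every window of a text of
length $n$, and all Hamming distances up to $k$ must be reported. Gawrychowski and Uzna\'nski solved
this problem deterministically in $\bigo(n/m\cdot(m\log^2 m\log|\Sigma|+k\sqrt{m\log m}))$ time.
We give a short proof of their theorem in which the only nontrivial subroutine is polynomial
multiplication. The distance between the two closest candidate occurrences serves as an approximate
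period, however large it is. One summation by parts then replaces kangaroo jumps and the string data
structures behind them.
\end{abstract}

\section{Introduction}

Pattern matching with $k$ mismatches asks for the places where a pattern of length $m$ occurs in a
text of length $n$ after at most $k$ substitutions, together with the number of substitutions
needed. Two tools have shaped its history. The first is convolution, introduced to string matching by
Fischer and Paterson~\cite{FP}, with which Abrahamson~\cite{Abr} computed all the distances in
$\bigo(n\sqrt{m\log m})$ time. The second is the kangaroo method of Landau and Vishkin~\cite{LV},
which checks one alignment in $\bigo(k)$ time, given a suffix tree with constant-time lowest common
ancestor queries or an equivalent index. Using both, Amir et al.~\cite{ALP} reached
$\bigo(n\sqrt{k\log k})$, Clifford et al.~\cite{CFPSS} reached
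$\widetilde\bigo((m+k^2)\cdot n/m)$, and Gawrychowski and Uzna\'nski~\cite{GU} subsumed these bounds,
up to logarithmic factors, with $\widetilde\bigo((m+k\sqrt m)\cdot n/m)$.

\paragraph{Results.}
We prove the main theorem of~\cite{GU} (Theorem~2.1 there) with the first tool only. The algorithm is
deterministic, and no logarithmic factor is lost. Apart from the fast Fourier transform, it consists
of scans over arrays, and its analysis quotes no lemma about strings. We also show that, at the price
of one logarithmic factor, the usual first step of approximating the distances can be omitted. The
conditional lower bound of~\cite{GU} is a separate result, which we do not revisit.

\paragraph{Related work.}
The proof in~\cite{GU} first runs Karloff's approximation algorithm~\cite{Kar} to decide whether the
pattern has a short approximate period. If it has none, a second run leaves few candidates, which are
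checked by kangaroo jumps. If it has one, a kernel is extracted as in~\cite{CFPSS}, both strings are
rearranged so that they have few runs, and the run-length encoded instance is solved using second
differences.

The closest earlier proof, and the simplest we know at this strength, is that of Chan et
al.~\cite{CGKKP}. It avoids the rearrangement by taking differences along the period, following
Clifford, Kociumaka and Porat~\cite{CKP}. It still needs an approximation algorithm (a randomized
one, which gives a better first term) and kangaroo jumps. A further randomized improvement, to
$\bigo(n+nk/\sqrt m)$, is due to Chan, Jin, Vassilevska Williams and Xu~\cite{CJVX}. Recently,
Uzna\'nski~\cite[Section~2]{Uzn} reduced the computation of distances up to $k$ to a sparse
convolution without kangaroo jumps, using iterated sumsets and bitwise majority votes. That reduction
keeps $\bigo(k\log^2m)$ positions, so it yields the trade-off with an extra factor of $\log^2 m$ in
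the second term.

\paragraph{Overview of the techniques.}
We filter the alignments so that every surviving candidate has at most $2k$ mismatches, and let
$\rho$ be the smallest distance between two candidates. Then both strings differ from their shifts by
$\rho$ in only $\bigo(k+\rho)$ places. The proofs in~\cite{GU,CGKKP} exploit such a period only when
$\rho=\bigo(k)$, and otherwise build a string index. Our observation is that a large $\rho$ pays for
itself. Summation by parts expresses one Hamming distance as a sum over those $\bigo(k+\rho)$ places,
and there are only $\bigo(m/\rho)$ candidates. For $\rho>k$, the product is $\bigo(m)$.

This observation (Lemma~\ref{lem:one} and its use) and the induction in the last paragraph of the
paper are the parts we have not seen elsewhere. The other steps are known, and we prove them in full.
Lemma~\ref{lem:filter} is Karloff's projection method, with small target alphabets as in~\cite{KP},
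made deterministic by a Reed--Solomon code; the use of codes for this purpose is standard.
Lemma~\ref{lem:breaks} is the periodicity argument of~\cite{CFPSS}, applied to the closest pair as
in~\cite{CGKKP} and~\cite[Section~3.2]{CGKMU}. Lemma~\ref{lem:all} combines Abrahamson's idea with
the second differences of~\cite{GU,CKP}, in the form given in~\cite{CGKKP,GKKP}.

\section{Upper bound}

We work in the word RAM with $\Theta(\log n)$-bit words. Letters of the alphabet $\Sigma$ can be
compared in constant time, and $m,|\Sigma|\ge2$. We use two standard facts. Polynomials of degree
$\bigo(m)$ with coefficients in $\{-1,0,1\}$ can be multiplied exactly in $\bigo(m\log m)$ time by
FFT, and for every integer $t\ge1$ there is a prime in $[t,2t]$.

\begin{theorem}\label{thm:main}
Let $\sigma=\min(|\Sigma|,m+1)$. There is a deterministic algorithm for $k$-mismatch pattern matching
with running time
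\[
\bigo\big(n/m\cdot(m\log m\log^2\sigma+k\sqrt{m\log m})\big).
\]
In particular, this is $\bigo(n/m\cdot(m\log^2m\log|\Sigma|+k\sqrt{m\log m}))$.
\end{theorem}

Number the distinct letters of the pattern $P$, and give all other letters one common number. With a
balanced search tree this takes $\bigo(n\log\sigma)$ time. It changes no distance, and the letters now
lie in $\{0,\dots,\sigma-1\}$. Next, cover all alignments by $\bigo(n/m)$ overlapping pieces of the
text, each of length at most $2m$. From here on $T$ is one such piece, and we want the values
\[
D(i)=\ham(P,T[i\,..\,i+m-1]),\qquad 0\le i\le|T|-m,
\]
that do not exceed $k$. For each letter $c$, put
\[
P_c(x)=\sum_{j:\,P[j]=c}x^{m-1-j},\qquad T_c(x)=\sum_{u:\,T[u]=c}x^u,
\qquad\text{and let}\quad M(x)=\sum_c P_c(x)\,T_c(x).
\]
The coefficient of $x^{i+m-1}$ in $M$ counts the matches at alignment $i$, so it equals $m-D(i)$.
Thus, over an alphabet of $q$ letters, all distances can be found in $\bigo(qm\log m)$
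time~\cite{FP}.

\begin{lemma}\label{lem:filter}
In $\bigo(m\log m\log^2\sigma)$ time we can find a set $C$ of alignments such that
\begin{equation}\label{eq:cand}
\{i:D(i)\le k\}\subseteq C\subseteq\{i:D(i)\le 2k\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\lceil\log_2\sigma\rceil$, and find a prime $q\in[2\ell,4\ell]$ by trial division. For a
letter $a$, let $h_a$ be the polynomial over $\mathbb F_q$ whose coefficients are the $\ell$ binary
digits of $a$. For each $z\in\mathbb F_q$, replace every letter $a$ of $P$ and $T$ by $h_a(z)$, and
compute all distances $D_z(i)$ between the resulting strings. This takes $\bigo(q^2m\log m)$ time in
total. If $a\ne b$, then $h_a-h_b$ is nonzero and has fewer than $\ell\le q/2$ roots. So a mismatch
survives for at least half of the values $z$, while a match always remains a match. Hence
$\frac q2D(i)\le\sum_zD_z(i)\le qD(i)$, and we take $C=\{i:\sum_zD_z(i)\le qk\}$.
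\end{proof}

Call the elements of $C$ \emph{candidates}. It remains to compute $D$ on the candidates in
$\bigo(m+k\sqrt{m\log m})$ time. If there is at most one, we compare the strings directly. Otherwise,
trim $T$ so that it begins with the window of the first candidate and ends with the window of the
last. These two windows cover $T$, because $|T|\le2m$. Let $\rho$ be the smallest distance between two
candidates. Then $1\le\rho\le m$ and $|C|\le m/\rho+1\le2m/\rho$.

Extend every string in both directions with a blank symbol $\#$, which is not a letter. An integer $j$
is a \emph{break} of a string $S$ if $S[j]\ne S[j-\rho]$. We list the breaks of $P$ and of $T$ in
$\bigo(m)$ time, and denote their total number by $d$.

\begin{lemma}\label{lem:breaks}
$d\le20k+6\rho$.
\end{lemma}

\begin{proof}
Let $i$ and $i+\rho$ be candidates. For $\rho\le j<m$, the first aligns $T[i+j]$ with $P[j]$, and the
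second aligns the same letter with $P[j-\rho]$. If $j$ is a break of $P$, one of these pairs is a
mismatch, so there are at most $4k$ such breaks. All other breaks of $P$ lie in $[0,\rho)$ or
$[m,m+\rho)$. Hence $P$ has at most $4k+2\rho$ breaks.

For a candidate's window, let $W$ be the string equal to $T$ inside the window and blank outside it.
It is a shifted copy of $P$ with at most $2k$ substitutions. Each substitution creates at most two
breaks, so $W$ has at most $8k+2\rho$ breaks. Now let $u$ be a break of $T$. At least one of the
positions $u$ and $u-\rho$ holds a letter, and it lies in the first or the last window. Blanking
everything outside that window keeps the two symbols different, so $u$ is a break of the
corresponding $W$. Hence $T$ has at most $16k+4\rho$ breaks.
\end{proof}

The size of $\rho$ now only decides which of two identities we evaluate.

\paragraph{Large period.}
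The breaks suffice to compute any single distance.

\begin{lemma}\label{lem:one}
Given the lists of breaks, any one value $D(i)$ can be computed in $\bigo(d)$ time.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, let $f(j)=1$ if $P[j]=T[i+j]\ne\#$, and $f(j)=0$ otherwise. Then
$\sum_jf(j)=m-D(i)$, and therefore
\[
\sum_j j\,\big(f(j-\rho)-f(j)\big)=\sum_j(j+\rho)f(j)-\sum_j jf(j)=\rho\,\big(m-D(i)\big).
\]
On the left, $f(j-\rho)=f(j)$ unless $j$ is a break of $P$ or $i+j$ is a break of $T$. We add up these
at most $d$ terms, skipping in the second list every $j$ with $P[j]\ne P[j-\rho]$, as it was counted
in the first. Each term takes constant time.
\end{proof}

If $\rho>k$, then $d\le26\rho$. Applying Lemma~\ref{lem:one} to each of the at most $2m/\rho$
candidates takes $\bigo(m)$ time in total.

\paragraph{Small period.}
The same breaks also give all the distances at once.

\begin{lemma}\label{lem:all}
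All values $D(i)$ can be computed in $\bigo(m+d\sqrt{m\log m})$ time.
\end{lemma}

\begin{proof}
We evaluate the right-hand side of
\[
(1-x^\rho)^2M(x)=\sum_c\big((1-x^\rho)P_c(x)\big)\cdot\big((1-x^\rho)T_c(x)\big).
\]
The coefficient of $x^{m-1+\rho-j}$ in the first factor is
$\mathbf 1(P[j-\rho]=c)-\mathbf 1(P[j]=c)$, and that of $x^u$ in the second is
$\mathbf 1(T[u]=c)-\mathbf 1(T[u-\rho]=c)$. So every nonzero term comes from a break, and each break
gives at most two such terms over all $c$. We group these terms by letter in $\bigo(m)$ time. If the
two factors for $c$ have $d_c$ nonzero terms together, then $\sum_cd_c\le2d$.

For each $c$, multiply the two factors term by term or by FFT, whichever is cheaper, and add the
product to one common array of length $5m$. Up to a constant factor, this costs
\[
\sum_c\min(d_c^2,\;m\log m)\le\sum_cd_c\sqrt{m\log m}\le2d\sqrt{m\log m}.
\]
Finally, divide twice by $1-x^\rho$ to obtain $M$. Each division takes $\bigo(m)$ time, because
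$G=(1-x^\rho)F$ means that the coefficients satisfy $F[u]=G[u]+F[u-\rho]$.
\end{proof}

If $\rho\le k$, then $d\le26k$, and Lemma~\ref{lem:all} takes $\bigo(m+k\sqrt{m\log m})$ time. In both
cases we know $D(i)$ for every candidate, and by~\eqref{eq:cand} all other distances exceed $k$.
Adding the cost of Lemma~\ref{lem:filter} and summing over the pieces of the text proves
Theorem~\ref{thm:main}.\qed

\paragraph{Omitting the approximation.}
Everything after Lemma~\ref{lem:filter} used only~\eqref{eq:cand}. If a factor of $\log\sigma$ in the
second term is acceptable, the exact algorithm can supply its own candidates, one bit of the alphabet
at a time. Let $D^{(t)}$ denote the distances when letters are reduced modulo $2^t$, and $E^{(t)}$
the distances when only their binary digit of weight $2^t$ is kept. Then $D^{(0)}=0$ and
\[
\max\big(D^{(t)},E^{(t)}\big)\le D^{(t+1)}\le D^{(t)}+E^{(t)}.
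\]
Suppose we know where $D^{(t)}\le k$. Two convolutions give $E^{(t)}$, and the alignments with
$D^{(t)}\le k$ and $E^{(t)}\le k$ satisfy~\eqref{eq:cand} for $D^{(t+1)}$. So we can compute all
values $D^{(t+1)}(i)\le k$ as above. After $\lceil\log_2\sigma\rceil$ rounds the problem is solved, in
total time $\bigo(n/m\cdot(m\log m+k\sqrt{m\log m})\log\sigma)$. The trade-off
$\widetilde\bigo((m+k\sqrt m)\cdot n/m)$ thus follows from
Lemmas~\ref{lem:breaks}--\ref{lem:all} alone.

\end{document}
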